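\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\tr}{\op{tr}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\Str}{\op{Str}}
\newcommand{\End}{\op{End}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\vol}{\op{vol}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The local index formula by commutators]{A PROOF OF THE LOCAL INDEX FORMULA\\ BY COMMUTATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local index theorem for twisted Dirac operators, with error $O(t)$ in the
$C^\infty$-topology, without using the asymptotic expansion of the heat kernel, normal coordinates or
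Mehler's formula. Commuting a coordinate function with the heat operator turns the heat equation into
an ordinary differential equation on the diagonal. This one equation gives both the cancellation of
the singular terms and the $\hat A$-form. The differentiated form of the theorem and the
Connes--Moscovici cocycle of a Dirac operator follow.
\end{abstract}

\maketitle

For a Dirac operator $D$ on a closed manifold of dimension $n$, the index theorem of Atiyah and
Singer (\cite{AS1}, \cite{AS2}) has a pointwise refinement: as $t\to0^+$, the supertrace of the kernel
of $e^{-tD^2}$ on the diagonal converges to the index density. This is the local index theorem. It is
difficult because the kernel has size $t^{-n/2}$, so that $n/2$ orders must cancel before the limit
appears. The theorem is due to Patodi, Gilkey and Atiyah--Bott--Patodi (see \cite{ABP}, \cite{Gi}).
Analytic explanations of the cancellation were found later by Getzler (\cite{Ge1}, \cite{Ge2}),
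Bismut~\cite{Bi} and Berline--Vergne~\cite{BV}.

The simplest proofs we know are Getzler's~\cite{Ge2} and its descendants, among them
\cite[Chap.~4]{BGV}, \cite[Chap.~12]{Ro} and Ponge's proof~\cite{Po}; see \cite{LH} for a recent account.
They have three steps in common: \smallskip

(i) a description of the heat kernel near the diagonal which is accurate $n/2$ orders beyond the
leading term (by the Feynman--Kac formula, Hadamard's parametrix or the Volterra calculus); \smallskip

(ii) the extraction of a model operator from Taylor expansions in normal coordinates and a synchronous
frame; \smallskip

(iii) the solution of the model heat equation by Mehler's formula. \smallskip

The proof given here omits all three. It takes place on the diagonal, in an arbitrary chart, and the only
heat coefficient it needs is the leading one, $(4\pi)^{-n/2}$. This coefficient and all the estimates
are derived below from the spectral theorem, the elliptic estimate and the Sobolev inequality.

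The starting point is that, for a differential operator $P$ and a function $f$, the operators
$Pe^{-tD^2}f$ and $fPe^{-tD^2}$ have the same kernel on the diagonal. Moving a coordinate function $f$
through the heat operator, we get a rule for removing covariant derivatives from diagonal values. The
rule converts the heat equation into a linear ordinary differential equation in $t$, up to an error.
Any bound on the diagonal values gives a bound on the error, and solving the equation then improves the
original bound by one degree. After $n+1$ repetitions the Sobolev bound has become the local index theorem.

Several ingredients are borrowed. The filtration of differential operators is Getzler's. Combining the
Heisenberg equations with the heat equation to get an ordinary differential equation is Schwinger's
proper time method for a constant field on flat space~\cite{Sc}; other operator calculations in the
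physics literature are \cite{Av} and \cite{ZDS}. Expansions in iterated commutators with $D^2$ are a basic
tool of Connes and Moscovici~\cite{CM}, and Higson~\cite{Hi} showed that commutators and elliptic
estimates can replace a parametrix in the continuation of zeta functions. What we have not found in the
literature is the observation that Schwinger's computation improves its own error bound, and so proves the
cancellation on a curved manifold.

The same argument computes the leading term of the supertrace of $Pe^{-tD^2}$. This recovers the
differentiated local index theorem of~\cite{Po} and, as in that paper, the Connes--Moscovici (CM) cocycle
of a Dirac operator.

Section~\ref{sec.heat} contains the analysis. The local index theorem is proved in
Section~\ref{sec.index}, and Section~\ref{sec.CM} gives the application to the CM cocycle.

\section{The heat kernel on the diagonal}\label{sec.heat}

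Let $(M^n,g)$ be a closed Riemannian manifold and $V$ a Hermitian bundle over $M$ with a unitary
connection $\nabla$. Let $\Delta\geq0$ be the sum of $\nabla^*\nabla$ and a selfadjoint endomorphism of
$V$. We take for granted that $\Delta$ is essentially selfadjoint and that, for integers $j\geq0$, the
norm $\|(1+\Delta)^{j/2}u\|_{L^2}$ defines the Sobolev space $H^j$ (see \cite[Chap.~III]{LM},
\cite[Chap.~5]{Ro}). In particular $e^{-t\Delta}$ is smoothing for $t>0$.

We write $T(x,y)$ for the kernel of a smoothing operator $T$ with respect to the Riemannian measure.
Throughout, $0<t\leq1$ and constants do not depend on $t$. A family of sections is $O(t^a)$ if each of
its $C^l$-norms on each compact set is at most $Ct^a$.

For $r\in\mathbb Z$ put $\|u\|_r=\|(1+t\Delta)^{r/2}u\|_{L^2}$. If $r\geq0$ this norm is equivalent to
$\sum_{j=0}^r t^{j/2}\|u\|_{H^j}$, uniformly in $t$, and $\|\cdot\|_{-r}$ is its dual. For a differential
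operator $P$ of order $\leq m$ and a fixed $\varepsilon>0$ we have
\begin{gather}
 \|Pu\|_r\leq Ct^{-m/2}\|u\|_{r+m},\label{eq:P}\\
 \|u\|_{L^\infty}\leq Ct^{-n/4}\|u\|_n,\qquad \|u\|_{-n}\leq Ct^{-n/4}\|u\|_{L^1},\label{eq:Sob}\\
 \|e^{-s\Delta}u\|_r\leq\|u\|_r\quad(s\geq0),\qquad
 \|e^{-s\Delta}u\|_{r'}\leq C\|u\|_r\quad(s\geq\varepsilon t),\label{eq:spec}
\end{gather}
for all integers $r,r'$. Indeed, \eqref{eq:P} is clear for $r\geq0$ and follows by duality for $r\leq-m$.
This settles $m\leq1$, and composition gives the general case. The first part of \eqref{eq:Sob} is the
Sobolev inequality on a coordinate ball of radius comparable to $\sqrt t$. The second part is its dual,
and it applies also to Dirac masses. Finally, \eqref{eq:spec} comes from the spectral theorem.

\begin{lemma}\label{lem:bound}
Let $P_0,\dots,P_k$ be differential operators whose orders add up to at most $m$, and let
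\[
 T=P_0e^{-s_1\Delta}P_1\cdots e^{-s_k\Delta}P_k,\qquad s_j\geq0,\quad s_1+\dots+s_k=t.
\]
Then $T(x,x)=O(t^{-(n+m)/2})$, uniformly in the $s_j$.
\end{lemma}

\begin{proof}
Some $s_j$ is at least $t/k$, so $\|Tu\|_n\leq Ct^{-m/2}\|u\|_{-n}$ by \eqref{eq:P} and \eqref{eq:spec}.
Taking for $u$ a Dirac mass and using \eqref{eq:Sob} twice, we get the $C^0$-estimate.

The covariant derivative of $x\mapsto T(x,x)$ along a vector field $X$ is the diagonal value of
$[\nabla_X,T]-T\op{div}X$. Expand the commutator by the Leibniz rule. Commuting with $\nabla_X$ does not
raise the order of a differential operator, and
\[
 [\nabla_X,e^{-s\Delta}]=-\int_0^se^{-s'\Delta}[\nabla_X,\Delta]e^{-(s-s')\Delta}\,ds'.
\]
So we obtain products of the same type and of total order $\leq m$, together with integrals, over intervals
of length $\leq t$, of products of total order $\leq m+2$. The $C^l$-estimate follows by induction on $l$.
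\end{proof}

For a differential operator $P$ we define a $t$-dependent section of $\End V$ by
\[
 \av{P}(x)=(4\pi t)^{n/2}\,(Pe^{-t\Delta})(x,x).
\]
Note that $\av{aP}=a\av P$ for any section $a$ of $\End V$. We also set $P^{[0]}=P$ and
$P^{[k+1]}=[P^{[k]},\Delta]$. The next proposition lists everything we shall use about the heat kernel.

\begin{proposition}\label{prop:heat}
Let $P$ have order $\leq m$, let $f$ be a smooth function and let $N\geq1$. Then
\begin{gather}
 \av P=O(t^{-m/2}),\label{eq:crude}\\
 t\partial_t\av1=\tfrac n2\av1-t\av\Delta,\label{eq:heat}\\
 \av{[P,f]}+\sum_{k=1}^{N-1}\frac{t^k}{k!}\av{Pf^{[k]}}=O(t^{(N-m)/2}),\label{eq:comm}\\
 \lim_{t\to0^+}\av1(y)=1\qquad\text{for every }y\in M.\label{eq:init}
\end{gather}
\end{proposition}

\begin{proof}
The bound \eqref{eq:crude} is a case of Lemma~\ref{lem:bound}, and \eqref{eq:heat} is the heat equation.

Taylor's formula for $s\mapsto Pe^{-s\Delta}fe^{-(t-s)\Delta}$ on $[0,t]$ reads
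\[
 Pe^{-t\Delta}f=\sum_{k=0}^{N-1}\frac{t^k}{k!}Pf^{[k]}e^{-t\Delta}
 +\int_0^t\frac{(t-s)^{N-1}}{(N-1)!}Pe^{-s\Delta}f^{[N]}e^{-(t-s)\Delta}\,ds.
\]
On the diagonal the left-hand side agrees with $fPe^{-t\Delta}$. Since $\Delta$ has scalar principal
symbol, $f^{[N]}$ has order $\leq N$. By Lemma~\ref{lem:bound} the diagonal value of the integral is
therefore $O(t^{N-(n+m+N)/2})$. This proves \eqref{eq:comm}.

For \eqref{eq:init} we compare with the Euclidean kernel. Take coordinates centered at $y$ with
$g_{jl}(0)=\delta_{jl}$, a local trivialization of $V$, a cut-off function $\chi$ equal to $1$ near $y$,
and $v\in V_y$. Put
\[
 G_s=\chi(x)(4\pi s)^{-n/2}e^{-|x|^2/4s}v,\qquad \rho_s=(\partial_s+\Delta)G_s .
\]
The second order coefficients of $\Delta+\sum\partial_j^2$ vanish at $0$, so
$|\partial_x^\beta\rho_s|\leq C_\beta s^{-(n+1+|\beta|)/2}e^{-|x|^2/8s}$. It follows that
\[
 \|e^{-(t-s)\Delta}\rho_s\|_n\leq Ct^{-n/4}s^{-1/2},\qquad 0<s\leq t.
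\]
Indeed, for $s\geq t/2$ this bound holds already for $\|\rho_s\|_n$. For $s\leq t/2$ it follows from
\eqref{eq:Sob}, \eqref{eq:spec} and $\|\rho_s\|_{L^1}\leq Cs^{-1/2}$. As $G_s\to\delta_yv$ when $s\to0^+$,
Duhamel's formula gives $G_t-e^{-t\Delta}(\delta_yv)=\int_0^te^{-(t-s)\Delta}\rho_s\,ds$.
By \eqref{eq:Sob} this is bounded in $L^\infty$ by $Ct^{(1-n)/2}$. Evaluating at $y$ proves \eqref{eq:init}.
\end{proof}

The restriction of $\av P$ to an open set $U$ depends only on the restriction of $P$ to $U$. Inserting
cut-off functions, we see that $\av P$ is defined, and Proposition~\ref{prop:heat} holds on $U$, when
$P$ and $f$ are given on $U$ only.

\section{The local index formula for Dirac operators}\label{sec.index}

Assume now that $M$ is spin and $n$ is even. Let $S=S^+\oplus S^-$ be the spinor bundle, and let $\cE$ be a
Hermitian bundle with a unitary connection of curvature $F$. We denote by $\nabla$ the connection on
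$V=S\otimes\cE$ and by $D$ its Dirac operator, and we take $\Delta=D^2$. The Riemann curvature $R$ is
regarded as a $2$-form with values in $\End TM$. Densities are identified with $n$-forms by the orientation,
and $\vol$ is the Riemannian volume form.

We recall the standard algebraic facts (\cite[Chap.~3]{BGV}, \cite[Chap.~II]{LM}). Clifford multiplication,
with $c(\xi)^2=-|\xi|^2$ for covectors $\xi$, extends to a linear isomorphism
$c:\Lambda T^*_{\mathbb C}M\otimes\End\cE\to\End V$. Forms take values in $\End\cE$ unless they are called
scalar, and $\alpha^{(p)}$ is the component of degree $p$ of $\alpha$. For forms $\alpha$, $\alpha'$ of degrees
$q$, $q'$ and vector fields $X$, $Y$ we have
\begin{gather}
 c(\alpha)c(\alpha')=c(\alpha\wedge\alpha'+\text{terms of degree}\leq q+q'-2),\label{eq:cl}\\
 [\nabla_X,c(\alpha)]=c(\nabla_X\alpha),\label{eq:par}\\
 [\nabla_X,\nabla_Y]=\tfrac12c\big(g(RX,Y)\big)+F(X,Y)+\nabla_{[X,Y]},\label{eq:curv}\\
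 D^2=\nabla^*\nabla+c(F)+\tfrac14\kappa,\label{eq:Lich}\\
 \Str c(\alpha)\,\vol=(-2i)^{n/2}\Tr_\cE\alpha^{(n)}.\label{eq:str}
\end{gather}
Here $g(RX,Y)$ is the scalar $2$-form $g(R(\cdot,\cdot)X,Y)$, and \eqref{eq:Lich} is the Lichnerowicz
formula, with $\kappa$ the scalar curvature. Writing $\tr$ for the trace on $TM$, we put
\[
 \hat A(R)=\exp\Big(\frac12\tr\log\frac{R/2}{\sinh(R/2)}\Big),\qquad \Ch(F)=\Tr_\cE e^{-F}.
\]

\begin{theorem}[\cite{AS1}, \cite{AS2}]\label{thm:AS}
The index of $D:C^\infty(M,S^+\otimes\cE)\to C^\infty(M,S^-\otimes\cE)$ is
$(2i\pi)^{-n/2}\int_M[\hat A(R)\wedge\Ch(F)]^{(n)}$.
\end{theorem}

The index equals $\Str e^{-tD^2}$ for every $t>0$, because $D$ interchanges the even and odd parts of each
eigenspace of $D^2$ with nonzero eigenvalue (McKean--Singer). So Theorem~\ref{thm:AS} is obtained by
integrating the following statement, which is \cite[Thm.~2.2]{Po}.

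\begin{theorem}[Local index theorem]\label{thm:local}
Let $k_t(x,y)$ be the kernel of $e^{-tD^2}$. As $t\to0^+$ we have, in the $C^\infty$-topology,
\[
 \Str k_t(x,x)\,\vol=(2i\pi)^{-n/2}[\hat A(R)\wedge\Ch(F)]^{(n)}+O(t).
\]
\end{theorem}

To prove it we fix any chart $U$ with coordinates $x^1,\dots,x^n$. Repeated indices are summed. We set
$\nabla_j=\nabla_{\partial_j}$ and $\nabla^j=g^{jl}\nabla_l$, and we write $R\partial_l=R^j{}_l\partial_j$.
Thus $R$ is a matrix of scalar $2$-forms, and any power series in $R$ is a finite sum.

\begin{definition}[Getzler's filtration]
The space $\cD_m$ consists of the finite sums of operators $c(\alpha)\nabla^{j_1}\cdots\nabla^{j_r}$ on $U$
with $\deg\alpha+r\leq m$. For $m<0$ it is zero.
\end{definition}

By \eqref{eq:cl} and \eqref{eq:par} we have $\cD_m\cD_{m'}\subset\cD_{m+m'}$. Moreover, modulo terms of
lower filtration, the $c(\alpha)$ multiply like forms and commute with the $\nabla^j$. Hence
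\begin{equation}\label{eq:central}
 [\cD_m,c(\alpha)]\subset\cD_{m+q-1}\qquad\text{if $\alpha$ is scalar of even degree $q$.}
\end{equation}
In particular $[\cD_m,x^j]\subset\cD_{m-1}$. The Lichnerowicz formula gives
\begin{equation}\label{eq:Delta}
 \Delta\equiv-\nabla_j\nabla^j+c(F)\mod\cD_1 .
\end{equation}
By \eqref{eq:curv} we have $[\nabla_l,\nabla^j]\equiv\frac12c(R^j{}_l)$ modulo $\cD_1$. Together with
\eqref{eq:central} and \eqref{eq:Delta} this yields the Heisenberg equations
\[
 [x^j,\Delta]\equiv2\nabla^j\mod\cD_0,\qquad [\nabla^j,\Delta]\equiv c(R^j{}_l)\nabla^l\mod\cD_2 .
\]
Iterating them, with the help of \eqref{eq:central} and $\Delta\in\cD_2$, we get
\begin{equation}\label{eq:iter}
 (x^j)^{[k]}\equiv2\,c\big((R^{k-1})^j{}_l\big)\nabla^l\mod\cD_{2k-2},\qquad k\geq1.
\end{equation}

From now on we use $c$ to regard sections of $\End V$, and in particular the $\av P$, as forms. They are
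filtered by giving a $p$-form degree $p$ and giving $t$ degree $-2$.

\begin{definition}
For $m\in\mathbb Z$, the space $\cO_m$ consists of the $t$-dependent forms $u$ on $U$ such that
$u^{(p)}=O(t^{\lceil(p-m)/2\rceil})$ for $p=0,\dots,n$, where $\lceil\cdot\rceil$ denotes rounding up.
\end{definition}

These spaces increase with $m$, and $t^k\cO_m=\cO_{m-2k}$ for $k\in\mathbb Z$. If $u\in\cO_m$ and $\alpha$
is a $q$-form independent of $t$, then by \eqref{eq:cl}
\begin{equation}\label{eq:wedge}
 \alpha\wedge u\in\cO_{m+q},\qquad c(\alpha)u\equiv\alpha\wedge u\mod\cO_{m+q-2}.
\end{equation}
In particular, the exterior product with a power series in $tF$ and the entries of $tR$ preserves each
$\cO_m$. Since forms have degree at most $n$, we also have
\begin{equation}\label{eq:loss}
 u=O(t^{-m/2})\ \Longrightarrow\ u\in\cO_{m+n+1}.
\end{equation}

For an integer $\lambda\geq0$, consider the statement
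\begin{equation}\tag{$\mathrm S_\lambda$}
 \av P\in\cO_{m+\lambda}\qquad\text{for all $m$ and all $P\in\cD_m$.}
\end{equation}
By \eqref{eq:crude} and \eqref{eq:loss}, $(\mathrm S_{n+1})$ is true. The next two lemmas will let us
lower $\lambda$ to $0$. The first is the rule for removing a derivative. It involves the power series
$B(z)=z/(e^z-1)$.

\begin{lemma}\label{lem:rule}
Assume $(\mathrm S_\lambda)$. Then for $P\in\cD_m$ we have
\begin{equation}\label{eq:rule}
 \av{P\nabla^j}\equiv-\frac1{2t}B(tR)^j{}_l\wedge\av{[P,x^l]}\mod\cO_{m+\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:iter} and \eqref{eq:central}, $P(x^j)^{[k]}\equiv2c((R^{k-1})^j{}_l)P\nabla^l$ modulo
$\cD_{m+2k-2}$. So $(\mathrm S_\lambda)$ and \eqref{eq:wedge} give
\[
 t^k\av{P(x^j)^{[k]}}\equiv2t^k(R^{k-1})^j{}_l\wedge\av{P\nabla^l}\mod\cO_{m+\lambda-2}.
\]
Insert this into \eqref{eq:comm} with $f=x^j$ and $N=n+3$. The remainder lies in $\cO_{m-2}$ by
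\eqref{eq:loss}. Since $\sum_{k\geq1}z^{k-1}/k!=B(z)^{-1}$ and $R^{k-1}=0$ for $k\geq N$, we obtain
\[
 \av{[P,x^j]}+2t\,\big(B(tR)^{-1}\big)^j{}_l\wedge\av{P\nabla^l}\in\cO_{m+\lambda-2}.
\]
Multiplying by the matrix $B(tR)/2t$ gives \eqref{eq:rule}.
\end{proof}

\begin{lemma}\label{lem:ode}
Assume $(\mathrm S_\lambda)$, and let $A_t=\hat A(tR)\wedge e^{-tF}$. Then $\av1\equiv A_t$ modulo
$\cO_{\lambda-1}$.
\end{lemma}

\begin{proof}
As $[\nabla_j,x^l]=\delta_j^l$, Lemma~\ref{lem:rule} shows that
$t\av{\nabla_j\nabla^j}\equiv-\frac12\tr B(tR)\wedge\av1$ modulo $\cO_{\lambda-1}$. By
$(\mathrm S_\lambda)$ the error in \eqref{eq:Delta} contributes an element of $\cO_{\lambda-1}$ to
$t\av\Delta$. Using \eqref{eq:wedge} for the term $c(F)$, we can thus rewrite the heat equation
\eqref{eq:heat} as
\begin{equation}\label{eq:ode}
 t\partial_t\av1\equiv L_t\wedge\av1\mod\cO_{\lambda-1},\qquad L_t=\tfrac12\tr\big(1-B(tR)\big)-tF.
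\end{equation}
On the other hand $t\partial_tA_t=L_t\wedge A_t$, because $\tr R=0$ and
\[
 z\frac{d}{dz}\log\frac{z/2}{\sinh(z/2)}=1-B(z)-\frac z2 .
\]
Let $u=A_t^{-1}\wedge\av1-1$, the inverse being taken for the exterior product. Then
$t\partial_tu\in\cO_{\lambda-1}$, and it suffices to show that $u\in\cO_{\lambda-1}$.

Fix $p$ and let $k=\lceil(p-\lambda+1)/2\rceil$. If $k\leq0$, then $u^{(p)}=O(t^k)$ because $u=O(1)$ by
\eqref{eq:crude}. If $k\geq1$, then $\partial_tu^{(p)}=O(t^{k-1})$ is integrable at $0$, and $u\to0$
pointwise by \eqref{eq:init}. Integrating from $0$ to $t$ gives $u^{(p)}=O(t^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $(\mathrm S_\lambda)$ holds for some $\lambda\geq1$. We prove $(\mathrm S_{\lambda-1})$ by
induction on $m$, the case $m<0$ being trivial. The space $\cD_m$ is spanned by operators of two kinds.
\smallskip

- Operators $c(\alpha)$ with $\deg\alpha\leq m$. Since $A_t\in\cO_0\subset\cO_{\lambda-1}$,
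Lemma~\ref{lem:ode} gives $\av1\in\cO_{\lambda-1}$. Hence $\av{c(\alpha)}=c(\alpha)\av1\in\cO_{m+\lambda-1}$.
\smallskip

- Operators $P\nabla^j$ with $P\in\cD_{m-1}$. Here $[P,x^l]\in\cD_{m-2}$, so
$\av{[P,x^l]}\in\cO_{m+\lambda-3}$ by induction. Hence $\av{P\nabla^j}\in\cO_{m+\lambda-1}$ by
Lemma~\ref{lem:rule}. \smallskip

\noindent This proves $(\mathrm S_{\lambda-1})$. Starting from $(\mathrm S_{n+1})$ we reach
$(\mathrm S_0)$, and then Lemma~\ref{lem:ode} says that
\begin{equation}\label{eq:main}
 \av1\equiv\hat A(tR)\wedge e^{-tF}\mod\cO_{-1}.
\end{equation}
As $n$ is even, the component of degree $n$ of this congruence is
\[
 (4\pi t)^{n/2}k_t(x,x)^{(n)}=t^{n/2}[\hat A(R)\wedge e^{-F}]^{(n)}+O(t^{n/2+1}).
\]
By \eqref{eq:str} this is the theorem on $U$. Since $M$ is compact, the proof is complete.
\end{proof}

The spin structure entered only through the local formulas \eqref{eq:cl}--\eqref{eq:str}. The proof
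therefore applies to the Dirac operator of any graded Clifford module with a unitary Clifford connection,
with $F$ the twisting curvature and $\Tr_\cE$ the relative supertrace.

We also obtain the differentiated form of the theorem. Put $C^{hj}=-\frac12g^{hl}B(R)^j{}_l$ and
\[
 W^{j_1\dots j_r}=\sum\ \prod_{\{a<b\}}C^{j_aj_b},
\]
where the sum is over the partitions of $\{1,\dots,r\}$ into pairs and the product is over the pairs of
the partition. Thus $W=1$ for $r=0$, and $W^{j_1\dots j_r}=0$ for odd $r$.

\begin{proposition}\label{prop:diff}
Let $P\in\cD_m$ and let $h_t(x,y)$ be the kernel of $Pe^{-tD^2}$. The following hold in $C^\infty(U)$.
\smallskip

1) If $m$ is odd, then $\Str h_t(x,x)=O(t^{(1-m)/2})$. \smallskip

2) If $m$ is even, then $\Str h_t(x,x)\vol=t^{-m/2}b(P)+O(t^{1-m/2})$. The map $b$ is linear and vanishes
on $\cD_{m-1}$, and for $\deg\alpha+r=m$ we have
\[
 b\big(c(\alpha)\nabla^{j_1}\cdots\nabla^{j_r}\big)
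 =(2i\pi)^{-n/2}\big[W^{j_1\dots j_r}\wedge\hat A(R)\wedge\Tr_\cE(\alpha\wedge e^{-F})\big]^{(n)}.
\]
\end{proposition}

\begin{proof}
Part 1) follows from $(\mathrm S_0)$ and \eqref{eq:str}. It reduces part 2) to the case
$P=c(\alpha)\nabla^{j_1}\cdots\nabla^{j_r}$ with $\deg\alpha+r=m$. Since $[\nabla^h,x^l]=g^{hl}$, the rule
\eqref{eq:rule} with $\lambda=0$ pairs the last derivative with each earlier one in turn. By induction on
$r$, starting from \eqref{eq:main}, we get
\[
 \av P\equiv\alpha\wedge W_t^{j_1\dots j_r}\wedge A_t\mod\cO_{m-1},
\]
where $W_t$ is $W$ with $B(R)$ replaced by $t^{-1}B(tR)$. The component of degree $n$ of the right-hand
side is $t^{(n-m)/2}$ times its value at $t=1$. Now apply \eqref{eq:str}.
\end{proof}

This is \cite[Prop.~2.12]{Po}, where the leading coefficient is written as a derivative of the Mehler
kernel. The Getzler order used there defines the same filtration $\cD_m$, since partial derivatives at the
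center of synchronous normal coordinates are symmetrized covariant derivatives.

\section{The CM cocycle of even and odd Dirac spectral triples}\label{sec.CM}

The deduction in this section follows \cite[Sects.~4 and~5]{Po}. We take $\cE$ to be the trivial line
bundle and allow $n$ to be odd. For even $n$, let $\gamma$ be the grading of $S$ and let $\epsilon=1$. For
odd $n$, let $\gamma=1$ and $\epsilon=\sqrt{2i}$, and choose $S$ so that $c(\vol)=(-i)^{(n+1)/2}$. We use
the square root $(2i\pi)^{1/2}=\sqrt{2i}\sqrt\pi$.

The CM cocycle \cite[Thms.~II.2 and~II.3]{CM} of $(C^\infty(M),L^2(M,S),D)$ has a component $\varphi_r$
for each $r\geq0$ with the parity of $n$. For $r\geq1$,
\[
 \varphi_r(f^0,\dots,f^r)=\epsilon\sum_{\beta\in\mathbb N^r}
 \frac{\Gamma(s_\beta)\,\op{Res}_{s=s_\beta}\Tr(\gamma P_\beta\Delta^{-s})}
 {\beta!\,(\beta_1+1)(\beta_1+\beta_2+2)\cdots(|\beta|+r)},
\]
where $s_\beta=|\beta|+r/2$, $P_\beta=f^0c(df^1)^{[\beta_1]}\cdots c(df^r)^{[\beta_r]}$, and $\Delta^{-s}$
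is zero on $\ker\Delta$. The usual sign $(-1)^{|\beta|}$ is absorbed by our convention for commutators.
For even $n$, $\varphi_0(f^0)$ is the constant term of $\Str f^0e^{-t\Delta}$ as $t\to0^+$.

\begin{theorem}[\cite{CM}, \cite{Po}]
For every $r\geq0$ with the parity of $n$,
\[
 \varphi_r(f^0,\dots,f^r)=\frac{(2i\pi)^{-n/2}}{r!}\int_Mf^0df^1\wedge\dots\wedge df^r\wedge\hat A(R)^{(n-r)}.
\]
\end{theorem}

\begin{proof}
The case $r=0$ follows from Theorem~\ref{thm:local}, so let $r\geq1$.

If $n$ is odd we work on $S\oplus S$, where a covector $\xi$ acts by $c(\xi)\oplus-c(\xi)$. Forms then
correspond bijectively to block diagonal endomorphisms, and $\av P$ is block diagonal for all $P\in\cD_m$.
Formulas \eqref{eq:cl}--\eqref{eq:Lich} still hold, so the proofs of $(\mathrm S_0)$ and \eqref{eq:main}
apply unchanged. The two blocks of $\av{P_\beta}$ are opposite, so it is an odd form. For an odd form
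$\alpha$, the trace over the first block satisfies
$\Tr c(\alpha)\vol=2^{(n-1)/2}(-i)^{(n+1)/2}\alpha^{(n)}$, and this replaces \eqref{eq:str}.

In either parity, $[c(df),\Delta]\in\cD_2$ by \eqref{eq:par} and \eqref{eq:Delta}. Hence
$P_\beta\in\cD_{r+2|\beta|-1}$ for $\beta\neq0$, while \eqref{eq:main} gives
$\av{P_0}\equiv f^0df^1\wedge\dots\wedge df^r\wedge\hat A(tR)$ modulo $\cO_{r-1}$. Using $(\mathrm S_0)$
and the fact that $n-r$ is even, we find
\[
 \epsilon\Tr(\gamma P_\beta e^{-t\Delta})=a_\beta t^{-s_\beta}+O(t^{1-s_\beta}),
\]
where $a_\beta=0$ for $\beta\neq0$ and
$a_0=(2i\pi)^{-n/2}\int_Mf^0df^1\wedge\dots\wedge df^r\wedge\hat A(R)^{(n-r)}$. By the Mellin transform,
$\epsilon\,\Gamma(s)\Tr(\gamma P_\beta\Delta^{-s})$ differs from $a_\beta/(s-s_\beta)$ by a function
holomorphic for $\Re s>s_\beta-\frac12$. Therefore $\varphi_r(f^0,\dots,f^r)=a_0/r!$.
\end{proof}

\end{document}
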